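\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs,enumitem}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{question}[equation]{Question}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\vst}{v_{\mathrm{st}}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\sub}[1]{\refstepcounter{equation}\subsection*{\theequation.\ #1}}

\begin{document}
\title{Congruence exponents and integral modular forms via stable valuations}
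\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $2N$ times any weight two cusp form on $\Gamma_0(N)$ with integer Fourier coefficients is a N\'eron differential of $J_0(N)$, and that this constant is optimal. It follows that the congruence exponent of every modular abelian variety of level $N$ divides $2N$ times its modular exponent. This bounds their ratio at the primes whose square divides the level, in every dimension and including the primes $2$ and $3$. We also prove Rustom's conjecture that the ring of modular forms on $\Gamma_0(p)$ with integer coefficients is generated by the forms of weight at most $6$ and one eta quotient of weight $p-1$.
\end{abstract}

\maketitle

\section{Introduction}

\sub{Setup and motivation}
Let $N\ge1$, let $X=X_0(N)$ over $\Q$, and let $J$ be its Jacobian. We identify $V\coloneqq S_2(\Gamma_0(N),\Q)$ with $H^0(X,\Omega^1_X)$ by $g\mapsto\omega_g\coloneqq g\,dq/q$. This space contains two natural lattices
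\[
\Omega\subset S\subset V.
\]
Here $S$ consists of the forms with integer Fourier coefficients at $\infty$, and $\Omega$ consists of the invariant differentials on the N\'eron model of $J$ over $\Z$. The lattice $S$ is dual to the Hecke algebra $\T$, while $\Omega$ is preserved by all endomorphisms of $J$ over $\Q$.

Let $e\in\T\otimes\Q$ be an idempotent. The main example is the idempotent of the Galois orbit of a newform $f$, for which $eJ$ is the abelian subvariety attached to $f$. Following Agashe--Ribet--Stein \cite[\S3]{ARS}, the \emph{modular exponent} $\tilde n_e$ and the \emph{congruence exponent} $\tilde r_e$ are the exponents of the finite groups
\[
eJ\cap(1-e)J\qquad\text{and}\qquad S\big/\big((S\cap eV)+(S\cap(1-e)V)\big)
\]
respectively. If $eJ$ is an optimal elliptic curve, these are its modular degree and its congruence number.

It is shown in \cite{ARS} that $\tilde n_e$ divides $\tilde r_e$ and that, for a newform, every prime $p$ dividing the ratio satisfies $p^2\mid N$. At such primes the ratio is often nontrivial, and the problem arises of how large it can be. For elliptic curves, \cite[Conjecture~2.2]{ARS} predicts
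\begin{equation}\label{eqn:ARS}
\ord_p(\tilde r_e/\tilde n_e)\le\tfrac12\ord_p(N).
\end{equation}
Hamidi \cite{Ham} recently bounded the ratio, in any dimension, by a \emph{multiplicity one defect} of the Tate module. His bound for that defect depends on the congruences between all eigenforms of level $N$. We know of no bound in the literature that depends only on $\ord_p(N)$. In this article we give one, by measuring the distance between $S$ and $\Omega$.

\sub{Stable valuation}\label{sub:vst}
Fix a prime $p$ and a finite extension $L/\Q_p$ over which $X$ has a regular semistable model $\X$. Each irreducible component of the special fiber defines a valuation $w$ on $L(X)$, normalised by $w(p)=1$. We extend $w$ to differentials and their tensor powers by giving the value $0$ to a local generator of the relative canonical sheaf. For $\omega\in V$ we put
\[
\vst(\omega)\coloneqq\min_w w(\omega).
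\]
This is a semistable variant of the canonical valuation of Kaya--Maex--Waeterschoot \cite{KMW}, who showed that the forms of canonical valuation $>-1$ are exactly those extending to a regular model. We use the same threshold: a form with $\vst(\omega)>-1$ is a N\'eron differential at $p$ (Lemma~\ref{lem:neron}).

\sub{Main results}
Our first result compares the two lattices at every level.

\begin{theorem}\label{thm:main}
The group $S/\Omega$ is killed by $2N$, and by $N$ if $N$ is odd. More precisely, let $n=\ord_p(N)\ge1$ and let $p^{\epsilon}$ be the exponent of the $p$-part of $S/\Omega$.
\begin{enumerate}[label=(\alph*)]
\item We have $\epsilon\le n$ if $p$ is odd, and $\epsilon\le n+1$ if $p=2$.
\item If $X_0(N/p^n)$ has positive genus, then $\epsilon\ge n$. If $p=2$ and $23\mid N$, then $\epsilon=n+1$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
Let $\T'\coloneqq(\T\otimes\Q)\cap\End(J)$ be the saturation of the Hecke algebra. Then $2N\cdot\T'\subset\T$, and for every idempotent $e\in\T\otimes\Q$ we have
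\[
\tilde n_e\mid\tilde r_e\mid 2N\tilde n_e.
\]
If $N$ is odd, the factor $2$ can be omitted in both statements.
\end{corollary}

\begin{remark}
For elliptic curves, Corollary~\ref{cor:main} falls short of \eqref{eqn:ARS}: it gives $\ord_p(N)$, or $\ord_2(N)+1$, in place of $\frac12\ord_p(N)$. We do not prove \eqref{eqn:ARS}. By Theorem~\ref{thm:main}(b), no uniform comparison of $S$ with $\Omega$ can do better, so an improvement has to use more about the idempotent $e$.
\end{remark}

\begin{question}
Is there an absolute constant $C$ such that $\ord_p(\tilde r_e/\tilde n_e)\le\frac12\ord_p(N)+C$ for the idempotent of every newform?
\end{question}

Our second result concerns the graded ring of forms with integer coefficients. It settles a conjecture of Rustom \cite{Rus14,Rus16}.

\begin{theorem}\label{thm:ring}
Let $p\ge5$ be a prime. The ring $\bigoplus_kM_k(\Gamma_0(p),\Z)$ is generated by its elements of weight at most $6$ together with the form
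\[
T\coloneqq\eta(pz)^{2p}/\eta(z)^2
\]
of weight $p-1$. It is not generated in weights less than $p-1$.
\end{theorem}

The last assertion is due to Rustom \cite{Rus16}, who also reduced the problem to a subring defined by a valuation condition at the cusp $0$. Generation in weight at most $6$ after inverting $6p$ was proved by Voight--Zureick-Brown \cite{VZB}. What remained was the behaviour at the primes $2$, $3$ and $p$.

\begin{remark}\label{rmk:history}
Deligne--Rapoport \cite[VII.3]{DR} compared the denominators of a form on $\Gamma_0(p)$ at its two cusps, and Edixhoven \cite{Edi06} compared the two integral structures in weight two at primes exactly dividing $N$. At higher level, denominators at the cusps were bounded by Conrad \cite{Con}, Zywina \cite{Zyw} and Kling \cite{Kli}. The constant $2/(p-1)$ below is familiar from this circle of results.

Expansions at cusps only see the components of the Katz--Mazur model. They detect N\'eron differentials when that model has rational singularities, which \v{C}esnavi\v{c}ius--Neururer--Saha \cite{CNS} prove for $p\ge5$, and under extra hypotheses for $p=2,3$. We instead estimate $\omega_g$ on all components of a semistable model at once. This requires no knowledge of that model and no hypothesis at $2$ and $3$.
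\end{remark}

\sub{A brief outline of the proof}
The upper bounds in Theorem~\ref{thm:main} follow from one estimate.

\begin{proposition}\label{prop:main}
Let $n=\ord_p(N)\ge1$. Then every $g\in S$ satisfies
\[
\vst(\omega_g)>-n-\frac{2}{p-1}.
\]
\end{proposition}

The strictness of the inequality is needed for $p=2,3$. To prove it, we divide a power of $g$ by an eta quotient that vanishes only at the cusps where $g$ is known to be integral. Dividing by such forms is a device that goes back at least to Scholl \cite{Sch}. The resulting function is integral over $\Z_{(p)}[t]$ for an explicit modular unit $t$, so it can be bounded at every valuation. What is left is an explicit pluricanonical form on a rational curve, which we estimate directly.

\begin{example}\label{ex:23}
The factor $2$ comes from forms of weight one. Let $h=\eta(z)\eta(23z)$ and $\vartheta=\sum_{x,y\in\Z}q^{x^2+xy+6y^2}$. Both have weight one, level $23$ and quadratic character, and $\vartheta\equiv1\pmod2$. Hence $u=h\vartheta$ and $u'=h^2$ lie in $S_2(\Gamma_0(23),\Z)$ and satisfy $u(2z)\equiv u'(z)\pmod 2$. If $23\mid N$ and $n=\ord_2(N)\ge1$, then
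\[
g=\tfrac12\big(u(2^nz)-u'(2^{n-1}z)\big)\in S.
\]
The Atkin--Lehner involution at $2$ sends $g$ to
\[
2^{-n-1}u(z)-2^{1-n}u'(2z)=2^{-n-1}q+\cdots.
\]
As this involution preserves $\Omega$, the order of $g$ in $S/\Omega$ is divisible by $2^{n+1}$.
\end{example}

\sub{Overview of the paper}
Section~\ref{sec:prelim} collects the facts we need on N\'eron differentials, cusps and exponents. Theorem~\ref{thm:main} and its corollary are proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:ring} in Section~\ref{sec:ring}.

\section{Preliminaries}\label{sec:prelim}

\sub{Notation and assumptions}
We fix a prime $p$ and an embedding $\overline\Q\subset\overline\Q_p$, and write $N=p^nM$ with $p\nmid M$. We assume that $X$ has positive genus, since otherwise $V=0$. The letter $w$ always denotes one of the valuations of Section~\ref{sub:vst}. Hecke operators act on $J$ by Albanese functoriality, so that their pullback action on $V$ is the usual one.

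We use two properties of $w$. First,
\begin{equation}\label{eqn:du}
w(du)\ge w(u)\qquad\text{for all }u\in L(X).
\end{equation}
Indeed, $\X$ is smooth at the generic point of the component, so a nonzero $u$ is a constant times a unit there. Second, the ultrametric inequality gives
\begin{equation}\label{eqn:root}
y^d+c_1y^{d-1}+\dots+c_d=0\quad\Longrightarrow\quad w(y)\ge\min_i w(c_i)/i.
\end{equation}

\sub{N\'eron differentials}
The cusp $\infty$ lies in the smooth locus of the Katz--Mazur model, with completion $\Z[[q]]$. The N\'eron mapping property therefore gives $\Omega\subset S$; see \cite[proof of Proposition~2]{Edi91}. If $p\nmid N$, the model is smooth over $\Z_p$ with irreducible special fiber, and $\Omega\otimes\Z_p=S\otimes\Z_p$. From now on until the end of Section~\ref{sec:proof} we assume $n\ge1$.

\begin{lemma}\label{lem:neron}
If $\omega\in V$ and $\vst(\omega)>-1$, then $\omega\in\Omega\otimes\Z_{(p)}$.
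\end{lemma}

\begin{proof}
The identity component of the N\'eron model of $J_L$ is $\mathrm{Pic}^0_{\X/\mathcal O_L}$ \cite[9.5/4]{BLR}. By duality, its lattice of invariant differentials is
\[
\Omega_L=H^0(\X,\omega_{\X/\mathcal O_L})=\{\omega\in V\otimes L:\ \vst(\omega)\ge0\}.
\]
Pullback along the base change morphism of N\'eron models gives $\Omega_L\subset\Omega\otimes\mathcal O_L$. For $\omega\neq0$, choose $c\in L$ of valuation $\vst(\omega)$. Then $\omega\in c\,(\Omega\otimes\mathcal O_L)$. So the coordinates of $\omega$ in a basis of $\Omega$ are rational numbers of valuation $>-1$, and hence are $p$-integral.
\end{proof}

\sub{Expansions at cusps}\label{sub:cusps}
Call a cusp of $X$ \emph{multiplicative} if its denominator is divisible by $p^n$, that is, if it has the form $\gamma\infty$ with $\gamma\in\Gamma_0(p^n)$. Put $O=\Z_p[\zeta_M]$. The multiplicative cusps lie in the smooth locus of the Katz--Mazur model over $O$, all on the same irreducible component of the special fiber. The completion along such a cusp, of width $b$, is $O[[q^{1/b}]]$. See \cite[Chapter~10 and Theorem~13.4.7]{KM}, and also \cite[\S5]{CNS}. The valuation of a form along that component can thus be read off at any multiplicative cusp. In particular,
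\begin{equation}\label{eqn:cusps}
g|\gamma\in O[[q^{1/b}]]\qquad\text{for all }g\in S,\ \gamma\in\Gamma_0(p^n).
\end{equation}

\sub{Exponents as denominators}
The pairing $\T\times S\to\Z$, $(\tau,g)\mapsto a_1(\tau g)$, is perfect \cite[\S2]{Rib}. So $\tau\in\T\otimes\Q$ lies in $\T$ if and only if $\tau S\subset S$. The following description is as in \cite{ARS}.

\begin{lemma}\label{lem:denominators}
For an integer $m$, we have $\tilde n_e\mid m$ if and only if $me\in\T'$, and $\tilde r_e\mid m$ if and only if $me\in\T$.
\end{lemma}

\begin{proof}
The sum map $eJ\times(1-e)J\to J$ is an isogeny with kernel isomorphic to $eJ\cap(1-e)J$. The homomorphism $(x,y)\mapsto mx$ factors through it exactly when $m$ kills this kernel. Similarly, $mS\subset(S\cap eV)+(S\cap(1-e)V)$ holds exactly when $meS\subset S$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Write $\Delta_i=\Delta(p^iz)$ and $j_n=j(p^nz)$, and put
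\[
t\coloneqq\frac{\Delta_{n-1}}{\Delta_n},\qquad
D\coloneqq\frac{\Delta_n^{\,p}}{\Delta_{n-1}},\qquad
\xi\coloneqq\frac{(dj_n)^6}{j_n^4\,(j_n-1728)^3}.
\]
The function $t$ and the form $D$, of weight $12(p-1)$, have level $p^n$ and have no zeros or poles in the upper half-plane. The identity $(q\,dj/dq)^6=j^4(j-1728)^3\Delta$ gives $\xi=p^{6n}\Delta_n\,(dq/q)^6$. For $g\in S$, define the modular function $H\coloneqq g^{6(p-1)}/D$. Since $D=\Delta_n^{p-1}/t$, we obtain
\begin{equation}\label{eqn:factor}
(p^n\omega_g)^{6(p-1)}=H\cdot\frac{\xi^{p-1}}{t}.
\end{equation}
We estimate the two factors separately.

\begin{lemma}\label{lem:H}
If $w(t)>0$, then $w(H)>0$. If $w(t)\le0$, then $w(H)\ge(p+1)\,w(t)$.
\end{lemma}

\begin{proof}
At a cusp whose denominator has $p$-adic valuation $l$, the order of $\Delta_i$ is $p^{2\min(i,l)-i}$ times a positive number independent of $i$. Hence the poles of $t$ are exactly the multiplicative cusps. At every other cusp $t$ vanishes and $D$ does not. As $g$ is cuspidal, $H$ is regular away from the poles of $t$ and vanishes at every zero of $t$. So if $Y^d+c_1Y^{d-1}+\dots+c_d$ is the characteristic polynomial of $H$ for the extension $\Q(X)/\Q(t)$, then $c_i\in t\,\Q[t]$.

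We now compute this polynomial at $t=\infty$. Since $t$ and $D$ have level $p^n$, their expansions at all multiplicative cusps agree with those at $\infty$:
\[
t\in q^{-(p-1)p^{n-1}}\big(1+q\Z[[q]]\big),\qquad
Dt^{p+1}=\Delta_{n-1}^{\,p}/\Delta_n\in1+q\Z[[q]].
\]
Thus, at each multiplicative cusp, the ring $O[[q^{1/b}]]$ is finite free over $O[[1/t]]$, and by \eqref{eqn:cusps} it contains $H/t^{p+1}$. The characteristic polynomial of $H/t^{p+1}$ is the product of its characteristic polynomials at these cusps. Hence $c_i/t^{(p+1)i}\in O[[1/t]]$. Altogether,
\[
c_i\in t\,\Z_{(p)}[t]\qquad\text{and}\qquad\deg c_i\le(p+1)i.
\]
Both assertions now follow from \eqref{eqn:root}.
\end{proof}

\begin{lemma}\label{lem:xi}
We have $w(\xi^{p-1}/t)\ge-12$. If $w(t)\le0$, then $w(\xi^{p-1}/t)\ge-(p+1)\,w(t)$.
\end{lemma}

\begin{proof}
Suppose first that $p\ge5$, and put $\mu=\max\{0,-w(j_n)\}$. By \eqref{eqn:du} we have $w(dj_n)\ge\max\{w(j_n),w(j_n-1728)\}$. If $\mu>0$, both valuations on the right equal $-\mu$. If $\mu=0$, both are nonnegative and one of them is zero, because $p\nmid1728$. In either case
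\begin{equation}\label{eqn:ximu}
w(\xi)\ge\mu.
\end{equation}
With $z'=p^nz$ and $q'=e^{2\pi iz'}$, the conjugates of $t$ over $\Q(j_n)$ are
\[
\frac{\Delta((z'+c)/p)}{\Delta(z')}\quad(0\le c<p)\qquad\text{and}\qquad\frac{p^{12}\Delta(pz')}{\Delta(z')}.
\]
They have integral expansions, with poles of order at most $(p-1)/p$ in $q'$. The conjugates of $p^{12}/t$ also have integral expansions, with poles of order at most $p-1$. So the $i$-th elementary symmetric functions of these two families lie in $\Z[j_n]$, and have degree at most $i(p-1)/p$ and $i(p-1)$ respectively. By \eqref{eqn:root},
\[
-\tfrac{p-1}{p}\,\mu\le w(t)\le12+(p-1)\mu.
\]
Together with \eqref{eqn:ximu}, the upper bound gives the first assertion and the lower bound gives the second.

Now let $p\in\{2,3\}$, and let $s=\big(\eta(p^{n-1}z)/\eta(p^nz)\big)^{24/(p-1)}$, so that $s^{p-1}=t$. The classical formulas for $X_0(2)$ and $X_0(3)$ read as follows.
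\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c}
p & s\,j_n & s\,(j_n-1728) & s^2\,dj_n/ds\\ \hline
2 & (s+16)^3 & (s+64)(s-8)^2 & 2(s+16)^2(s-8)\\
3 & (s+27)(s+3)^3 & (s^2+18s-27)^2 & 3(s+3)^2(s^2+18s-27)
\end{array}
\]
With $c=p^{6/(p-1)}$, that is $c=64$ or $c=27$, they give in both cases
\[
\frac{\xi}{s}=\frac{p^6\,(ds)^6}{s^6\,(s+c)^{p+1}}.
\]
Put $\alpha=w(s)$ and $\beta=w(s+c)$. We have $w(ds)\ge\max\{\alpha,\beta\}$ by \eqref{eqn:du}. As $p+1\le6$, it follows that
\[
w(\xi/s)\ge6+6\max\{0,\beta-\alpha\}-(p+1)\beta\ge6-(p+1)\min\{\alpha,\beta\}.
\]
Moreover $\min\{\alpha,\beta\}\le w(c)=6/(p-1)$. Multiplying by $p-1$, we find
\[
w(\xi^{p-1}/t)\ge6(p-1)-(p+1)\min\{w(t),6\},
\]
which implies both assertions.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Apply $w$ to \eqref{eqn:factor}, and use Lemmas~\ref{lem:H} and~\ref{lem:xi}. If $w(t)>0$, the right-hand side has valuation $>-12$. If $w(t)\le0$, it has valuation $\ge0$. So $w(p^n\omega_g)>-2/(p-1)$ for each of the finitely many $w$.
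\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $g\in S$. By Proposition~\ref{prop:main}, we have $\vst(p^n\omega_g)>-1$ if $p$ is odd, and $\vst(2^{n+1}\omega_g)>-1$ if $p=2$. Lemma~\ref{lem:neron} gives (a). The first sentence of the theorem follows, since $S$ and $\Omega$ agree at the primes not dividing $N$.

For (b), the Atkin--Lehner involution $W$ at $p$ is an automorphism of $X$ over $\Q$, so it preserves $\Omega$. For a form $u$ of level $M$ and $0\le i\le n$ we have
\[
u(p^iz)|W=p^{n-2i}\,u(p^{n-i}z).
\]
Choose $u\in S_2(\Gamma_0(M),\Z)$ not divisible by $p$. If $m\,u(p^nz)\in\Omega$, then $mp^{-n}u\in\Omega\subset S$, so $p^n\mid m$. The assertion for $p=2$ and $23\mid N$ follows from (a) and Example~\ref{ex:23}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
An element $\tau\in\T'$ is an endomorphism of $J$ over $\Q$. It extends to the N\'eron model, so it preserves $\Omega$. By Theorem~\ref{thm:main},
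\[
2N\tau S\subset\tau\Omega\subset\Omega\subset S,
\]
and therefore $2N\tau\in\T$. Now apply Lemma~\ref{lem:denominators}, taking $\tau=\tilde n_ee$ and noting that $\T\subset\T'$. For odd $N$ the same argument works with $N$ in place of $2N$.
\end{proof}

\section{Generators for modular forms of prime level}\label{sec:ring}

In this section $p\ge5$, all weights are even, and $R=\bigoplus_kM_k(\Gamma_0(p),\Z)$. Generation can be checked modulo each prime $\ell$, and we treat $\ell\ne p$ and $\ell=p$ separately.

\sub{Away from $p$}
We use Mumford's theorem \cite[Theorem~6]{Mum}, which holds in any characteristic: on a smooth projective curve of genus $\gamma$, the map $H^0(\mathcal A)\otimes H^0(\mathcal B)\to H^0(\mathcal A\otimes\mathcal B)$ is surjective whenever $\deg\mathcal A\ge2\gamma+1$ and $\deg\mathcal B\ge2\gamma$.

\begin{lemma}\label{lem:away}
For every prime $\ell\ne p$, including $2$ and $3$, the algebra $R\otimes\F_\ell$ is generated in weight at most $6$.
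\end{lemma}

\begin{proof}
The coarse curve $X_0(p)$ is smooth and proper over $\Z_\ell$, of genus $\gamma$ say. Let $K$ be its relative canonical class and $C$ the divisor of its two cusps. Let $P_2$ and $P_3$ be the closures of the divisors of elliptic points of order $2$ and $3$. Put
\[
B_m=m(K+C)+\lfloor m/2\rfloor P_2+\lfloor2m/3\rfloor P_3\qquad(m\ge1).
\]
The map $f\mapsto f\,(dq/q)^m$ identifies forms of weight $2m$ with sections of $B_m$ on the generic fiber. Such a section extends over $\Z_\ell$ exactly when it has no pole along the special fiber, that is, when its expansion at $\infty$ is integral. Since $\deg B_m\ge2m\gamma>2\gamma-2$, there is no $H^1$ on the special fiber. Hence $R_{2m}\otimes\F_\ell=H^0(X_0(p)_{\F_\ell},B_m)$. From now on we work on the special fiber.

The divisors $P_2$ and $P_3$ are disjoint there. Indeed, a common point would be an elliptic curve $E$ with a subgroup of order $p$, such that the group $G$ of automorphisms preserving this subgroup contains elements of order $3$ and $4$. The order of $G$ divides $24$, so it is prime to $p$. Moreover $G$ acts faithfully on $E[p]$, with determinant one, and preserves a line. So $G$ is diagonalisable, hence cyclic, and contains an element of order $12$. An elliptic curve has no such automorphism.

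The divisors $B_2$ and $B_3$ have degree at least $2\gamma+1$. This is clear if $\gamma\ge1$, and if $\gamma=0$ then $p\in\{5,7,13\}$ and $P_2+P_3\ne0$. For $m\ge4$, comparing coefficients gives
\[
B_m-P_3\le B_2+B_{m-2}\le B_m,\qquad B_m-P_2\le B_3+B_{m-3}\le B_m.
\]
By Mumford's theorem, products of forms of lower weight span a space containing $H^0(B_m-P_2)+H^0(B_m-P_3)$. This sum is all of $H^0(B_m)$, because $P_2\cap P_3=\emptyset$ and $H^1(B_m-P_2-P_3)=0$, the latter divisor having degree at least $2m\gamma$.
\end{proof}

\sub{At $p$}
Let $\Y$ be the Deligne--Rapoport stack of level $\Gamma_0(p)$ over $\Z_p$, and let $\underline\omega$ be the Hodge bundle pulled back from level one. We use the following facts from \cite[V.1, VI.6 and VII.3]{DR}. The stack $\Y$ is regular, proper and flat, and it is tame since $p\ge5$. Its special fiber consists of two copies $Y_\infty$ and $Y_0$ of the level one stack $\mathbb P(4,6)_{\F_p}$, crossing transversally at the supersingular points. The map to level one is the identity on $Y_\infty$ and Frobenius on $Y_0$.

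Let $\M=\F_p[E_4,E_6]$ be the graded ring of level one forms modulo $p$, and let $A\in\M_{p-1}$ be the Hasse invariant. It has $q$-expansion $1$ and cuts out the reduced supersingular locus. Recall also that $H^1(\mathbb P(4,6),\underline\omega^i)=0$ for $i\ge0$.

For $f$ of weight $k$, put $f^*(z)=z^{-k}f(-1/pz)$, and let $v(f)$ be the least $p$-adic valuation of a Fourier coefficient of $f$. The expansions of $f^*$ at the two cusps are $f^*(z)$ and $f(z/p)$. So $f^*$ has order $v(f^*)$ along $Y_\infty$ and order $v(f)$ along $Y_0$. Thus $f\mapsto f^*$ identifies the ring
\[
\Lambda\coloneqq\bigoplus_k\{f\in R_k\otimes\Z_p:\ v(f^*)\ge0\}
\]
with $\bigoplus_kH^0(\Y,\underline\omega^k)$. If $u$ has level one, then $u(pz)^*=u$.

The next lemma is due to Rustom \cite{Rus16}. We include a short proof.

\begin{lemma}\label{lem:T}
We have $R\otimes\Z_p=\Lambda[T]$. Every element of $R$ of weight less than $p-1$ lies in $\Lambda$, but $T$ does not.
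\end{lemma}

\begin{proof}
The transformation law of $\eta$ gives $pT^*=\pm\eta(z)^{2p}/\eta(pz)^2\equiv\pm1\pmod p$, so $T\notin\Lambda$. Let $f\in R_k\otimes\Z_p$ with $a\coloneqq-v(f^*)>0$. The section $p^af^*$ vanishes to order at least $a$ along $Y_0$. Its restriction to $Y_\infty$ is therefore $A^a\bar u$ for some nonzero $\bar u\in\M_{k-a(p-1)}$. In particular $k\ge p-1$. Lift $\bar u$ to a level one form $u$ over $\Z_p$. For a suitable sign, the form $f_1=f\pm T^au(pz)$ satisfies $v(f_1^*)>-a$. We conclude by induction on $a$.
\end{proof}

\begin{lemma}\label{lem:Lambda}
The $\Z_p$-algebra $\Lambda$ is generated in weight at most $6$.
\end{lemma}

\begin{proof}
For $k\ge2$ put $\mathcal N_k=\M_{(k-1)p+1}$. The bundle $\underline\omega^k$ restricts to $\underline\omega^{kp}$ on $Y_0$, so there is an exact sequence
\[
0\longrightarrow\underline\omega_{Y_0}^{(k-1)p+1}\xrightarrow{\ A\ }\underline\omega^k|_{\Y_{\F_p}}\longrightarrow\underline\omega^k_{Y_\infty}\longrightarrow0.
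\]
The outer terms have no $H^1$. So sections of $\underline\omega^k$ commute with reduction modulo $p$, and
\[
\Lambda_k/p=\M_k\oplus I_k.
\]
Here $G\in\M_k$ stands for the section that is $G$ on $Y_\infty$ and $G^p$ on $Y_0$. The summand $I_k$ consists of the sections that are zero on $Y_\infty$ and lie in $A\mathcal N_k$ on $Y_0$. As $\M$ is generated in weights $4$ and $6$, it suffices to prove that, for $k\ge8$,
\begin{equation}\label{eqn:Nk}
\mathcal N_k=E_4^p\,\mathcal N_{k-4}+E_6^p\,\mathcal N_{k-6}+A\sum_{a\in\{2,4,6\}}\mathcal N_a\,\mathcal N_{k-a}.
\end{equation}

For $i\ge2$, restriction of $\mathcal N_i$ to the supersingular locus is surjective, since $H^1(\underline\omega^{(i-2)p+2})=0$. As $E_4$ and $E_6$ have no common zero, the first two terms in \eqref{eqn:Nk} surject onto the sections over this locus. The kernel of restriction is $A\M_{(k-2)p+2}$. It remains to show that the three products $\mathcal N_a\mathcal N_{k-a}$ span $\M_{(k-2)p+2}$.

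Put $x=E_4^3$ and $y=E_6^2$, and let $\mathcal P_d$ be the space of homogeneous polynomials of degree $d$ in $x,y$. For even $r\ge4$ we have $\M_r=E_4^{i}E_6^{i'}\mathcal P_d$ for some $d\ge0$, where $i\in\{0,1,2\}$ is $r$ modulo $3$ and $i'\in\{0,1\}$ is $r/2$ modulo $2$. Identify $\M_{(k-2)p+2}$ with $\mathcal P_d$ in this way. Then $\mathcal N_a\mathcal N_{k-a}$ becomes
\[
x^{\delta}y^{\delta'}\mathcal P_{d-\delta-\delta'}\qquad\text{with }\delta,\delta'\in\{0,1\}.
\]
We have $\delta=0$ if the weight of $\mathcal N_a$ is divisible by $3$, and $\delta'=0$ if it is divisible by $4$. For $a=2,4,6$ these weights are $p+1$, $3p+1$ and $5p+1$. One of $p+1$ and $5p+1$ is divisible by $3$, and one of $p+1$ and $3p+1$ is divisible by $4$. So either one of the products is all of $\mathcal P_d$, or their sum contains $x\mathcal P_{d-1}+y\mathcal P_{d-1}=\mathcal P_d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ring}]
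Let $R'\subset R$ be the subring generated by $T$ and the forms of weight at most $6$. By Lemmas~\ref{lem:away}, \ref{lem:T} and~\ref{lem:Lambda}, the finitely generated group $R_k/R'_k$ vanishes modulo every prime, so $R'=R$. By Lemma~\ref{lem:T}, the forms of weight less than $p-1$ generate a subring of $\Lambda$, which does not contain $T$.
\end{proof}

\end{document}
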